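# Glueball spectrum from an exact three-dimensional equation: A closed kernel that converges at every coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

An exact equal-time equation for two-gluon bound states is established in Hamiltonian lattice QCD, with or without a gluon mass and with no truncation of the electric field. Its kernel is proved to be the limit of explicit finite matrix expressions that contain only equal-time vacuum expectation values. At order $n$ the error is $O(e^{-c\sqrt n})$, at every coupling and at every energy off the cut. The constants are explicit. In pure gauge theory the volume affects only the order at which the estimate sets in, and does so at most logarithmically. The same matrices give upper bounds on the glueball masses that converge at this rate, and they bound the two-gluon weight of any lighter state. The commutator matrix whose inverse was assumed in the earlier closed kernel is shown to be singular, and is not needed here.

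## I. Introduction

Because gluons carry color, QCD admits hadrons made of gluons alone. Their masses have been estimated by lattice simulation [1] and from truncated Bethe-Salpeter (B-S) equations [2]. Su and Chen [3], following a method of Wu [4], derived an exact three-dimensional equation for two-gluon states and wrote its kernel in the closed form

$$K=\Big\{\sum_i g_iS_i-\sum_{i,j}g_iG_{ij}g_j+\sum_{i,j}g_iG_iG^{-1}G_jg_j\Big\}S^{-1}. \tag{1.1}$$

Here the $g_i$ are vertices, $S$ and $S_i$ are vacuum expectation values of commutators, and $G,G_i,G_{ij}$ are two-time Green's functions. The same structure appears in the projection formalism [5,6] and in the one-frequency B-S equation of many-body theory [7].

Equation (1.1) has two difficulties. The first is that $S^{-1}$ is assumed to exist, whereas $S$ is singular in the scalar glueball channel (Sec. III). The second is that the formula is circular. It requires the function $G$ whose poles are being sought, together with Green's functions of up to eight fields.

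Several approaches replace such dynamical input by static input. Mori's continued fraction [6] does so formally, and convergence rates have been obtained from assumed asymptotics of its coefficients [8]. For gapped spin systems with finite-dimensional sites, Haegeman et al. [9] proved that an isolated level is created from the vacuum by operators of radius $R$, with an error exponentially small in $R$. Most recently, the Hamiltonian bootstrap has given rigorous upper bounds on masses in lattice gauge theory [10,11]. These need no prior knowledge of the vacuum, but they are one-sided, and we know of no convergence rate for them.

In this paper both difficulties are removed in the lattice-regularized theory. The results have the following features.

(1) *The equation assumes no inverse and needs no gluon mass.* Away from the singularities of the kernel, its solutions correspond one-to-one to eigenstates of the Hamiltonian. This step is Feshbach's reduction [5] and is not new in itself.

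(2) *The kernel has a convergent expression in equal-time data.* This is the main result. We construct finite matrix expressions $K_n(z)$ from operators containing fewer than $n$ interaction terms, and prove

$$\|K_n(z)-K(z)\|\le 20\,J^{5/2}\eta^{-3}\exp\Big(-\tfrac25\,\eta\sqrt{n/J}\Big),\qquad \eta=\mathrm{Re}\sqrt{\theta-z}. \tag{1.2}$$

Here $J$ is a local energy scale and $\theta\ge0$ is a lower bound on the singularities of $K$. The choice $\theta=0$ is always allowed. The precise conditions are Eqs. (5.1) and (6.2), and neither restricts the coupling.

(3) *The masses are controlled from both sides.* For a lowest level separated by $\Delta$ from the next, accuracy $\epsilon$ is reached with operators acting on $O[(J/\Delta)\ln^2(1/\epsilon)]$ links. In three dimensions the bound of Ref. [9] requires of order $[(J/\Delta)\ln(1/\epsilon)]^3$ sites. A second inequality, which needs no spectral information, limits the two-gluon weight of any state below the computed mass.

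The proof uses Chebyshev filters, as in the Kaniel-Saad bounds [12] and in their use on many-body ground states [13]. Nested commutators with the unbounded electric energy have no finite norm, so we work with powers of a resolvent, as in rational Krylov methods [14]. The shift of the resolvent grows with the order, an idea familiar from order-dependent resummation [15]. The new point is that an imaginary shift proportional to $n$ makes the strong-coupling expansion of these powers accurate at any coupling, while the filter still resolves the low-lying spectrum.

Sections II and III describe the Hamiltonian and the two-gluon states. Section IV derives the equation. Section V constructs the expansion, Sec. VI proves Eq. (1.2), and Sec. VII treats the masses. Section VIII contains some remarks, and the Appendix deals with the volume dependence of two constants.

## II. QCD Hamiltonian on the lattice

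We take the Kogut-Susskind Hamiltonian [16] for $SU(N_c)$ on a periodic lattice of $L^3$ sites with spacing $a$. It is $H=H_0+V-E_{\rm vac}$, where

$$H_0=\sum_\ell\Big[\frac{g^2}{2a}\mathbf E_\ell^2+\frac{2\mu^2a}{g^2}\mathrm{Re\,tr}(1-U_\ell)\Big]+\sum_x\psi_x^\dagger M\psi_x, \tag{2.1}$$

$$V=-\frac{2}{g^2a}\sum_\Box\mathrm{Re\,tr}\,U_\Box+\sum_{\ell=(x,x')}\big(\psi_x^\dagger M_\ell U_\ell\psi_{x'}+{\rm h.c.}\big). \tag{2.2}$$

The matrices $M,M_\ell$ are those of Wilson quarks, which may be omitted. For $\mu=0$ physical states obey Gauss's law. For $\mu>0$ we have a lattice counterpart of the massive model of Ref. [3], and physical states are global color singlets.

The spectrum is discrete. We suppose that the lowest physical state $\Omega$ is nondegenerate. Without quarks this follows from the Perron-Frobenius theorem. The constant $E_{\rm vac}$ is fixed by $H\Omega=0$, so that $H\ge0$ on physical states.

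Each term of $H_0$ acts on one link or one site. Each term of $V=\sum_\tau V_\tau$ is bounded and acts on a *cell* $\tau$, which is either the four links of a plaquette or a link with its two ends. We put

$$J_0=2\max_\tau\sum_{\tau':\,\tau'\cap\tau\ne\emptyset}\|V_{\tau'}\|. \tag{2.3}$$

In pure gauge theory $J_0=52N_c/(g^2a)$.

All local operators below commute with the color symmetry and conserve quark number. Hence they commute with one another when their supports are disjoint. We say that $A$ has *size* $q$ and *weight* $\nu$ if it is a sum of such operators, each supported on at most $q$ cells, whose norms add up to at most $\nu$. By Eq. (2.3), $[V,A]$ then has size $q+1$ and weight $qJ_0\nu$.

## III. Expressions of the two-gluon states

Let $A^x$ be the translate of $A$ by $x$. We define the zero-momentum operator and state

$$\hat A=L^{-3/2}\sum_xA^x,\qquad |A\rangle=(\hat A-\langle\hat A\rangle)\Omega . \tag{3.1}$$

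Then $H|A\rangle=|[H,A]\rangle$, and

$$\langle A|A'\rangle=\sum_x\big(\langle A^\dagger A'^{\,x}\rangle-\langle A^\dagger\rangle\langle A'\rangle\big) \tag{3.2}$$

is an equal-time vacuum correlator.

Gauge-invariant two-gluon operators are $\mathrm{tr}(F_\Box U_\Gamma F_{\Box'}U_\Gamma^\dagger)$, where $F_\Box=(U_\Box-U_\Box^\dagger)/2i$ and $\Gamma$ is a path joining the two plaquettes. Their separation is the three-dimensional relative coordinate. For $\mu>0$ one may also use bilinears in $(U_\ell-U_\ell^\dagger)/2i$.

We choose finitely many combinations $O_1,\dots,O_d$ with the same quantum numbers under the symmetries common to $H_0$ and $V$. Only their polynomial form is used, so three-gluon and quark-antiquark operators may be included. Let $\mathcal H$ be the space of physical states orthogonal to $\Omega$ with these quantum numbers, and let $m>0$ be its lowest energy.

Reference [3] normalizes its bilinears by the commutator matrix $S=\langle[\mathbf a_\alpha\mathbf a_\beta,\mathbf a_\gamma\mathbf a_\delta]\rangle$, where each $\mathbf a$ is a creation or annihilation operator. To see that this fails, retain any finite symmetric set of gluon modes. Use Hermitian variables with $[\phi_j,\phi_k]=i\sigma_{jk}$, and let $\Gamma_{jk}=\frac12\langle\{\phi_j,\phi_k\}\rangle$.

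The matrix $\Gamma$ is positive definite, because the commutation relations forbid a real combination of the $\phi_j$ from annihilating a state. For $I=\sum\Gamma^{-1}_{jk}\phi_j\phi_k$ we have $[I,\phi_l]=2i\sum\Gamma^{-1}_{jk}\sigma_{kl}\phi_j$, and therefore

$$\big\langle[I,\phi_l\phi_{l'}]\big\rangle=2i(\sigma_{l'l}+\sigma_{ll'})=0\qquad\text{for all }l,l'. \tag{3.3}$$

So $I$ is a null vector of $S$ at every coupling. It is invariant under every symmetry of the vacuum that acts linearly on the fields, and thus lies in the color-singlet $0^{++}$ channel. The corresponding degeneracy for fermions is the reason diagonal pairs are excluded in Ref. [7].

We use the Gram matrix (3.2) instead. A null vector of that matrix has zero overlap with every state and can be discarded. We may therefore assume $\langle O_i|O_j\rangle=\delta_{ij}$. Define

$$\Phi c=\sum_ic_i|O_i\rangle,\qquad P=\Phi\Phi^\dagger,\qquad Q=1-P. \tag{3.4}$$

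Let each $O_i$ have size $s$ and weight $\alpha_i$, and put

$$\alpha^2=\sum_i\alpha_i^2,\qquad \beta=\|H\Phi\|. \tag{3.5}$$

Both numbers are finite and are determined by equal-time correlators. For a fixed family of operators in pure gauge theory, the Appendix shows that they are bounded independently of $L$.

## IV. Three-dimensional equation for two-gluon bound states

Introduce

$$h=\Phi^\dagger H\Phi,\qquad W=QH\Phi,\qquad D=QHQ. \tag{4.1}$$

Since $P$ has finite rank and its range lies in the domain of $H$, the operator $D$ is self-adjoint on $Q\mathcal H$. We call its lowest eigenvalue $\Theta$. Clearly $\Theta\ge m$.

The equal-time B-S amplitude of a state $\Psi\in\mathcal H$ is $\chi=\Phi^\dagger\Psi$, that is, $\chi_i=\langle\Omega|\hat O_i^\dagger|\Psi\rangle$. The eigenvalue problem $H\Psi=E\Psi$ is equivalent to the pair

$$(E-h)\chi=W^\dagger Q\Psi,\qquad (E-D)Q\Psi=W\chi . \tag{4.2}$$

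If $E$ is not in the spectrum of $D$, and in particular if $E<\Theta$, we can eliminate $Q\Psi$ and obtain

$$(E-h)\chi=K(E)\chi,\qquad K(z)=W^\dagger(z-D)^{-1}W . \tag{4.3}$$

Conversely, each solution gives the eigenstate $\Psi=\Phi\chi+(E-D)^{-1}W\chi$, whose squared norm is $\chi^\dagger[1-K'(E)]\chi\ge|\chi|^2$. There are thus no spurious or negative-norm solutions, and no level below $\Theta$ is missed.

The same elimination gives the positive-frequency Green's function

$$G(z)=\Phi^\dagger(z-H)^{-1}\Phi=[z-h-K(z)]^{-1}. \tag{4.4}$$

For nonreal $z$, block inversion also gives

$$K=W^\dagger(z-H)^{-1}W-W^\dagger(z-H)^{-1}\Phi\,G^{-1}\,\Phi^\dagger(z-H)^{-1}W. \tag{4.5}$$

This is the well-defined counterpart of the dynamical terms of Eq. (1.1). It is still circular, and the next two sections replace it.

## V. Expansion of the resolvent in local operators

Fix any $J\ge\max(J_0,\beta)$. From now on $n$ is an even integer, and

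$$n\ge\max\{s,\;25+\ln(1+\alpha^2\gamma)\},\qquad \gamma=\min\{L^3,J/m\},\qquad B=50nJ. \tag{5.1}$$

Since $m\le\beta\le J$, we have $\gamma\ge1$. The condition on $n$ can be checked without knowing $m$, by using $\gamma\le L^3$. We write

$$r(E)=\frac{B}{B-iE},\qquad \rho=r(H),\qquad \|\rho\|\le1 . \tag{5.2}$$

Our aim is to approximate $\rho^j|O_i\rangle$ for $j\le n$.

For a bounded operator $A$, define

$$\mathcal RA=B\int_0^\infty dt\,e^{-Bt}e^{iH_0t}Ae^{-iH_0t}. \tag{5.3}$$

Between eigenstates of $H_0$ with energies $\varepsilon$ and $\varepsilon'$, this map multiplies the matrix element of $A$ by $r(\varepsilon-\varepsilon')$. It increases neither size nor weight. The operator $\mathcal RA$ preserves the domain of $H_0$ and satisfies $B\,\mathcal RA-i[H_0,\mathcal RA]=BA$.

For each $O=O_i$, start from $Y_{0,0}=O$, $Y_{0,k}=0$ for $k>0$, and $Y_{j,-1}=0$. Then set

$$Y_{j,k}=\mathcal R\Big(Y_{j-1,k}+\frac iB[V,Y_{j,k-1}]\Big)\quad(j\ge1),\qquad X_j=\sum_{k=0}^{n-1}Y_{j,k}. \tag{5.4}$$

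These operators are explicit and do not depend on the vacuum. They have the symmetry of $O$, so $|X_j\rangle\in\mathcal H$. Let $\mathcal T_n$ be the span of the states $|X_{j,i}\rangle$ with $0\le j\le n$ and $1\le i\le d$. It contains the range of $\Phi$.

Summing Eq. (5.4) over $k$ gives $BX_j-i[H,X_j]=BX_{j-1}-iC_j$, where $C_j=[V,Y_{j,n-1}]$. Acting on the vacuum and iterating, we find

$$y_j\equiv\rho^j|O\rangle-|X_j\rangle=\frac iB\sum_{l=1}^j\rho^{\,j-l+1}|C_l\rangle . \tag{5.5}$$

By induction, $Y_{j,k}$ has size $s+k$ and weight $\binom{j+k-1}{k}(s)_k(J/B)^k\alpha_i$, where $(s)_k=s(s+1)\cdots(s+k-1)$. Each $C_l$ therefore has size at most $2n$. For $j\le n$, the weights of $C_1/B,\dots,C_j/B$ add up to at most

$$\binom{j+n-1}{n}(s)_n\Big(\frac JB\Big)^n\alpha_i\le4^n\Big(\frac{3n}2\Big)^n\Big(\frac JB\Big)^n\alpha_i=(0.12)^n\alpha_i . \tag{5.6}$$

The factorial growth of the perturbation series has been canceled by the choice $B\propto n$.

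Next we bound the sum over translations in $|C_l\rangle$. We combine a Lieb-Robinson estimate [17] with a commutator sum rule of Feynman's type [18]. Let $C$ be supported on $q$ cells, and write $A(t)=e^{iHt}Ae^{-iHt}$. For a region $\Sigma$, put

$$\lambda_\Sigma(t)=\sum_x\sup_A\|[A(t),C^x]\|,$$

where the supremum runs over $A$ supported in $\Sigma$ with $\|A\|\le1$.

Let $V_\Sigma$ be the sum of the $V_\tau$ that meet $\Sigma$, and let $u=e^{iHt}e^{-i(H-V_\Sigma)t}$. Then $\dot u=iV_\Sigma(t)u$ and $A(t)=uA_0(t)u^\dagger$, where $A_0(t)=e^{iH_0t}Ae^{-iH_0t}$ is still supported in $\Sigma$. Hence

$$\|[A(t),C^x]\|=\|[A_0(t),u^\dagger C^xu]\|\le\|[A_0(t),C^x]\|+2\int_0^tdt'\,\|[V_\Sigma(t'),C^x]\|,$$

and so

$$\lambda_\Sigma(t)\le\lambda_\Sigma(0)+2\sum_{\tau\cap\Sigma\neq\emptyset}\|V_\tau\|\int_0^tdt'\,\lambda_\tau(t'). \tag{5.7}$$

At most 16 translates of one cell meet another, so $\lambda_\tau(0)\le32q\|C\|$. Gronwall's inequality gives $\lambda_\tau(t)\le32q\|C\|e^{Jt}$. Inserting this in Eq. (5.7) gives $\lambda_\Sigma(t)\le32q^2\|C\|e^{Jt}$ when $\Sigma$ consists of $q$ cells. By translation invariance of the vacuum,

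$$\big|\langle[\hat C^\dagger(t),\hat C]\rangle\big|\le32q^2\|C\|^2e^{Jt}. \tag{5.8}$$

The imaginary part of this expectation value is $-\langle C|\sin Ht|C\rangle-\langle C^\dagger|\sin Ht|C^\dagger\rangle$. Integration against $e^{-Bt}$ turns $\sin Ht$ into $H/(B^2+H^2)$, which is nonnegative. We may then drop the second term and obtain

$$\big\|H^{1/2}\rho|C\rangle\big\|^2\le\frac{32q^2B^2}{B-J}\|C\|^2\le36q^2B\|C\|^2 . \tag{5.9}$$

Equations (5.5), (5.6) and (5.9) yield $\|H^{1/2}y_j\|\le85\,n^{3/2}\sqrt J\,(0.12)^n\alpha_i$. For the ordinary norm we have both $\|y_j\|\le m^{-1/2}\|H^{1/2}y_j\|$ and the trivial bound $\|y_j\|\le L^{3/2}(0.12)^n\alpha_i$. Thus, with

$$\|y\|_*=\max\{\|H^{1/2}y\|,\sqrt J\,\|y\|\},$$

we get $\|y_j\|_*\le85\,n^{3/2}\sqrt{\gamma J}\,(0.12)^n\alpha_i$.

By Eq. (5.1), $\alpha\sqrt\gamma\le e^{(n-25)/2}$. The function $85e^{-12.5}n^{5/2}(0.12\sqrt{20e})^n$ decreases for $n\ge25$ and is less than $1/20$ at $n=25$. Consequently, for any $c_0,\dots,c_n\in\mathbb C^d$ there is a vector $y$, linear in the $c_j$, such that

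$$\sum_{j=0}^n\rho^j\Phi c_j-y\in\mathcal T_n,\qquad \|y\|_*\le\frac{\sqrt J}{20n}\,20^{-n/2}\sum_{j=0}^n|c_j| . \tag{5.10}$$

We also need a filter. For $0\le\theta\le J$, let $T_k$ be the Chebyshev polynomial and define

$$p(E)=w^{n/2}\,T_{n/2}(x),\qquad w=\frac{B+iE}{B-iE},\qquad x=1-\frac{4B(E-\theta)}{B^2+E^2}. \tag{5.11}$$

For real $E\ge\theta$ we have $|w|=1$ and $|x|\le1$, so

$$|p(E)|\le1\qquad(E\ge\theta). \tag{5.12}$$

From $Er=iB(1-r)$ we find

$$w=2r-1,\qquad wx=-1+(2-4i)r+4(i+\theta/B)r^2 .$$

Thus $p$ is a polynomial in $r$ of degree at most $n$. Let $\|\cdot\|_1$ denote the sum of the moduli of the coefficients of such a polynomial. Then $\|w^2\|_1=9$ and $\|wx\|_1<9.5$. The polynomials $p_k=w^kT_k(x)$ obey $p_{k+1}=2wx\,p_k-w^2p_{k-1}$. Since $19\cdot20+9<20^2$, induction gives

$$\|p\|_1\le20^{n/2}. \tag{5.13}$$

Finally, let $|z|\le J$ and $\zeta=\sqrt{2(\theta-z)/B}$, with the principal square root. Then $|\zeta|^2\le0.08/n$. With $\sigma=\zeta(1+z^2/B^2)^{-1/2}$ we have $x(z)=1+2\sigma^2$ and $T_{n/2}(x(z))=\cosh(n\,\mathrm{arsinh}\,\sigma)$. Moreover,

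$$n|\mathrm{arsinh}\,\sigma-\zeta|\le n|\sigma|^3/5+n|\zeta|\,|z/B|^2<0.01,\qquad |w(z)|^{n/2}\ge0.98 .$$

Using $|\cosh\omega|\ge\sinh\mathrm{Re}\,\omega$, we conclude that

$$|p(z)|\ge0.4\,e^{\xi}\qquad\text{whenever}\qquad \xi\equiv n\,\mathrm{Re}\,\zeta=\tfrac15\sqrt{n/J}\;\mathrm{Re}\sqrt{\theta-z}\ \ge1 . \tag{5.14}$$

## VI. Closed expression of the interaction kernel

Select operators $X_A$ among the $X_{j,i}$ such that the $Q|X_A\rangle$ form a basis of $Q\mathcal T_n$. There are at most $nd$ of them. Define

$$K_n(z)=\mathsf W^\dagger(z\mathsf N-\mathsf D)^{-1}\mathsf W, \tag{6.1}$$

$$\mathsf N_{AA'}=\langle X_A|Q|X_{A'}\rangle,\qquad \mathsf D_{AA'}=\langle X_A|QHQ|X_{A'}\rangle,\qquad \mathsf W_{Ai}=\langle X_A|QH|O_i\rangle .$$

Since $Q=1-\sum_i|O_i\rangle\langle O_i|$ and $H|A\rangle=|[H,A]\rangle$, every entry is a polynomial in the equal-time correlators (3.2). The inverse exists for $z\notin[\Theta,\infty)$, because $\mathsf N>0$ and $\mathsf D\ge\Theta\mathsf N$.

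We now estimate $K_n-K$ under the conditions

$$0\le\theta\le\min(\Theta,J),\qquad |z|\le J,\qquad \eta\equiv\mathrm{Re}\sqrt{\theta-z}\ge5\sqrt{J/n}. \tag{6.2}$$

Write $\theta-z=\delta e^{i\varphi}$ with $|\varphi|<\pi$. Then $\eta=\sqrt\delta\cos(\varphi/2)$ and $\delta\le2J$. On the form domain of $D$ we use the norm $\|v\|_z^2=\langle v|D-\theta+\delta|v\rangle$. For real $E\ge\theta$,

$$\mathrm{Re}\big[e^{-i\varphi/2}(E-z)\big]=\cos(\varphi/2)\,(E-\theta+\delta). \tag{6.3}$$

It follows that

$$|\langle v|D-z|v\rangle|\ge\cos(\varphi/2)\|v\|_z^2,\qquad |\langle v'|D-z|v\rangle|\le\|v'\|_z\|v\|_z .$$

Take unit vectors $c,c'\in\mathbb C^d$, and put $u=(D-z)^{-1}Wc$ and $u'=(D-\bar z)^{-1}Wc'$. Let $u_n\in Q\mathcal T_n$ be defined by $\langle v'|D-z|u-u_n\rangle=0$ for all $v'\in Q\mathcal T_n$. Then, for any such $v'$,

$$c'^\dagger(K_n-K)c=\langle Wc'|u-u_n\rangle=\langle u'-v'|D-z|u-u_n\rangle . \tag{6.4}$$

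For any $v\in Q\mathcal T_n$ we also have $\cos(\varphi/2)\|u-u_n\|_z^2\le|\langle u-v|D-z|u-u_n\rangle|$, which is Céa's argument [19]. Therefore

$$|c'^\dagger(K_n-K)c|\le\frac{\sqrt\delta}{\eta}\,\|u'-v'\|_z\,\|u-v\|_z\qquad(v,v'\in Q\mathcal T_n). \tag{6.5}$$

It remains to exhibit a good approximation $v$ to $u$.

First we replace $1/(E-z)$ by

$$f(E)=\frac{1-p(E)/p(z)}{E-z}=\frac{r\,r(z)}{iB\,p(z)}\;\frac{p(E)-p(z)}{r-r(z)} . \tag{6.6}$$

This is a polynomial in $r=r(E)$ of degree at most $n$, with no constant term. We have $\max(1,|r(z)|)^n\le1/0.98$. Dividing each monomial of $p$ and using Eq. (5.13) gives

$$\|f\|_1\le\frac{n\,20^{n/2}}{0.98\,B\,|p(z)|}. \tag{6.7}$$

Equation (6.3) implies $(E-\theta+\delta)/|E-z|^2\le\eta^{-2}$ for $E\ge\theta$. Together with Eq. (5.12) and $\|W\|\le J$, this gives

$$\|u-f(D)Wc\|_z\le\frac{J}{\eta\,|p(z)|}. \tag{6.8}$$

Second, we pass from $D$ to $H$. Since $|1-r(E)|\le|E|/B$, we have $\|\Phi^\dagger(\rho-1)\|\le\beta/B\le1/(50n)$. For $v\in Q\mathcal H$, set

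$$b=-(\Phi^\dagger\rho\Phi)^{-1}\Phi^\dagger(\rho-1)v,\qquad |b|\le\frac{\|v\|}{49n}.$$

The vector $\rho(v+\Phi b)$ lies in $Q\mathcal H$. Applying $Q(B-iH)$ to it gives $Bv$. Hence

$$r(D)v=\rho v+\rho\Phi b . \tag{6.9}$$

We iterate this relation, using $\|r(D)\|\le1$. For $1\le j\le n$ the result is

$$r(D)^jWc=\rho^jWc+\sum_{l=1}^j\rho^l\Phi b_l,\qquad \sum_l|b_l|\le\frac J{49},$$

and the first term is

$$\rho^jWc=iB(\rho^{j-1}-\rho^j)\Phi c-\rho^j\Phi hc .$$

Thus $r(D)^jWc$ has the form $\sum_{l=0}^j\rho^l\Phi c_l$ with $\sum_l|c_l|\le2.01B$. Combining this with Eq. (6.7), we obtain

$$f(D)Wc=\sum_{l=0}^n\rho^l\Phi c_l,\qquad \sum_l|c_l|\le\frac{2.1\,n\,20^{n/2}}{|p(z)|}. \tag{6.10}$$

Third, we apply Eq. (5.10). There is a $y$ with $\|y\|_*\le0.105\sqrt J/|p(z)|$ such that $v=f(D)Wc-Qy$ belongs to $Q\mathcal T_n$. Because $\delta-\theta\le J$ and $\|H^{1/2}Py\|\le\sqrt J\|y\|$, we have $\|Qy\|_z\le3\|y\|_*$. Using Eq. (6.8), Eq. (5.14) and $\eta\le\sqrt{2J}$, we find

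$$\|u-v\|_z\le\frac{1.45\,J}{\eta\,|p(z)|}\le\frac{3.63\,J}{\eta}\,e^{-\xi}. \tag{6.11}$$

The same bound holds for $u'$, since $\eta$ and the norm are unchanged under $z\to\bar z$. Substituting in Eq. (6.5) and noting that $3.63^2\sqrt2<20$, we reach the main result. *Under the conditions (5.1) and (6.2), at every coupling,*

$$\boxed{\;\|K_n(z)-K(z)\|\le20\,J^{5/2}\eta^{-3}\exp\Big(-\tfrac25\,\eta\sqrt{n/J}\Big).\;} \tag{6.12}$$

Since $J$ may be chosen as large as we please, this covers every $z$ outside $[\Theta,\infty)$. With $\theta=0$ it encloses $K(z)$ at complex energies without any information on the spectrum. For real $z<\Theta$, taking $c'=c$ and $v'=u_n$ in Eq. (6.4) shows in addition that $K_n(z)\ge K(z)$.

## VII. Bounds on the glueball spectrum

Let $E_1\le E_2\le\cdots$ be the levels of $H$ in $\mathcal H$. Let $E_1^{(n)}\le E_2^{(n)}\le\cdots$ be the eigenvalues of its compression to $\mathcal T_n$. By the argument of Sec. IV, away from the poles of $K_n$ these are exactly the solutions of

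$$(E-h)\chi=K_n(E)\chi. \tag{7.1}$$

The min-max principle gives $E_j^{(n)}\ge E_j$.

To bound the difference, let $\Pi_k$ project on the first $k$ eigenstates. Suppose that every unit vector in their span has two-gluon weight $\|P\Psi\|^2\ge Z>0$. Take $j\le k$ and $E_j<\theta\le\min(E_{k+1},J)$, and suppose that

$$\xi=\tfrac15\sqrt{n(\theta-E_j)/J}\ \ge\ 1+\tfrac12\ln(1/Z). \tag{7.2}$$

The map $\Pi_k\Phi$ has a right inverse of norm at most $Z^{-1/2}$. For $\Psi$ in the range of $\Pi_j$ we can therefore choose $c$, linearly in $\Psi$, with $\Pi_k\,p(H)\Phi c=\Psi$. By Eq. (5.14),

$$|c|\le2.5\,Z^{-1/2}e^{-\xi}\|\Psi\|\le\|\Psi\|.$$

Equations (5.10) and (5.13) provide a vector

$$\Psi'=\Psi+(1-\Pi_k)p(H)\Phi c-y\in\mathcal T_n,\qquad \|y\|_*\le0.002\sqrt J\,|c| .$$

In particular $\|\Psi'\|\ge0.998\|\Psi\|$, so these vectors fill a space of dimension $j$. On the range of $\Pi_j$ we have $H-E_j\le0$. On its complement we use $H-E_j\le H$, Eq. (5.12) and $\|h\|\le J$. This gives

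$$\langle\Psi'|H-E_j|\Psi'\rangle\le\|H^{1/2}(1-\Pi_j)\Psi'\|^2\le(1.002)^2J|c|^2 .$$

The min-max principle then shows that, *under the conditions (5.1) and (7.2),*

$$\boxed{\;0\le E_j^{(n)}-E_j\le\frac{7J}{Z}\exp\Big(-\tfrac25\sqrt{n(\theta-E_j)/J}\Big).\;} \tag{7.3}$$

For $j=k=1$ and $\theta=E_2\le J$, a small error $\epsilon$ is reached once $n$ satisfies Eq. (5.1) and

$$n\ge\frac{25}{4}\,\frac{J}{E_2-E_1}\,\ln^2\frac{7J}{Z\epsilon}.$$

This is the estimate quoted in the Introduction. A small two-gluon weight costs only a logarithm.

We finally derive a bound that involves only computed quantities. Choose $\theta=E_1^{(n)}$, which is at most $\|h\|\le J$. For a unit vector $c$, put $v=p(H)\Phi c$ and take $y$ from Eq. (5.10). Since $v-y\in\mathcal T_n$, we have $\langle v-y|H-\theta|v-y\rangle\ge0$. Separating the positive and negative parts of $H-\theta$ gives

$$\|(\theta-H)_+^{1/2}v\|\le\|(H-\theta)_+^{1/2}v\|+2\|y\|_*\le1.004\sqrt J .$$

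Let $\Pi$ project on the energies not exceeding $\theta-\delta$, where $\delta\ge25J/n$. By Eq. (5.14), the left side is at least $0.4\sqrt\delta\,\exp(\frac15\sqrt{n\delta/J})\,\|\Pi\Phi c\|$. Hence, *under the condition (5.1), every normalized eigenstate with energy $E\le E_1^{(n)}-\delta$, where $\delta\ge25J/n$, has a B-S amplitude obeying*

$$\boxed{\;|\chi|^2\le\|\Pi\Phi\|^2\le\frac{7J}{\delta}\exp\Big(-\tfrac25\sqrt{n\delta/J}\Big).\;} \tag{7.4}$$

Thus there is a state at or below $E_1^{(n)}$, and no state of appreciable two-gluon content lies much lower.

## VIII. Concluding remarks

The two-gluon equation now has a kernel that exists without an invertibility assumption and is given by a convergent sequence of finite expressions with no time-dependent input. The lattice size does not appear explicitly in Eqs. (6.12), (7.3) and (7.4). For a fixed operator family in pure gauge theory, $J$ can be chosen independently of $L$, and Eq. (5.1) requires at most $n\ge\text{const}+3\ln L$. If the channel stays gapped as $L\to\infty$, the requirement is independent of $L$. With quarks the same statements hold as long as $\alpha$ and $\beta$ stay bounded, which we have not proved.

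The derivation uses only the properties of $H_0$ and $V$ listed in Sec. II. It therefore applies also to mesons and, with adjusted constants, to spin systems.

The results have three limitations.

- They hold at fixed lattice spacing, and establish neither a continuum limit nor a mass gap.
- The equal-time vacuum correlators are input. The coefficient bound (5.13) indicates that they may be needed to a precision exponential in $n$.
- The constants are far from practical values, and we do not know whether the exponent $\sqrt n$ is optimal.

The bootstrap of Refs. [10,11] constrains equal-time vacuum correlators directly, so it is natural to try to combine it with the present construction.

## Appendix: Volume independence of $\alpha$ and $\beta$

Consider pure gauge theory. Fix $d$ polynomials in the link variables, independent of $L$, such that for large $L$ no nontrivial combination has a constant sum over translations. Let $O$ be a combination with a unit coefficient vector, and put $m_j=\langle O|H^j|O\rangle$. All constants below are independent of $L$ and of the coefficients.

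Let $v_\ell$ be the sum of the potential terms containing the link $\ell$. By the Feynman-Kac formula, the integral kernel of $e^{-aH}$ lies within factors $e^{\pm a\|v_\ell\|}$ of that of $e^{-a(H-v_\ell)}$. The latter is the product of a positive kernel in the other links and the heat kernel on $\ell$, which is bounded above and below by positive constants. Since $\Omega=e^{-aH}\Omega>0$, changing one link changes $\Omega$ by at most a constant factor. The vacuum distribution of any fixed finite set of links therefore dominates a constant multiple of Haar measure.

Now

$$m_1=\frac{g^2}{2a}\sum_{\ell\ \text{from the origin}}\Big\langle\Big|\nabla_\ell\sum_xO^x\Big|^2\Big\rangle. \tag{A.1}$$

For large $L$ the integrand is a fixed nonzero polynomial in finitely many links. By compactness of the set of unit coefficient vectors, $m_1$ is bounded below by a positive constant.

For the first-order differential operator $A=[H,O]$, positivity of $H$ gives

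$$m_3\le\sum_x\big\langle[A^\dagger,[H,A^x]]\big\rangle . \tag{A.2}$$

The sum has a bounded number of nonzero terms. Each is the expectation value of a local differential operator of order at most two with fixed smooth coefficients. Hence $m_3\le\text{const}\,(1+\langle\mathbf E_\ell^2\rangle)$. Comparing the vacuum energy with that of the constant wave function, and using the lattice symmetry, bounds $\langle\mathbf E_\ell^2\rangle$ by a constant.

The Schwarz inequalities $m_1^2\le m_0m_2$ and $m_2^2\le m_1m_3$ now give

$$m_0\ge m_1^{3/2}m_3^{-1/2},\qquad m_2/m_0\le m_3/m_1. \tag{A.3}$$

The first relation bounds the Gram matrix from below, and so bounds the weight $\alpha$ of the orthonormalized operators. The second bounds $\beta^2$.
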